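\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bbm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Hs}{\mathfrak H}
\newcommand{\Av}{\mathcal A_\eta}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbbm 1}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{Bulk-interface correspondence for nonconserved transport without periodicity or spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a bulk-interface correspondence (BIC) for spin and other nonconserved observables that needs no periodicity, no spectral gap and no localization. The two media are described by tight-binding or continuum Hamiltonians, and may be disordered, metallic or at positive temperature. The interface conductance, averaged over times of order $1/\eta$, equals the difference of the bulk Kubo conductances at adiabatic rate $\eta$ up to an error $O(\eta)$, and this order is optimal. For ergodic media with a finite localization length normal to the interface, we obtain an exact identity at $\eta=0$. In a spectral gap we recover the theorem of Qiu and Zhang, extend it to nonperiodic media and to the orbital angular momentum, and identify its bulk term with a linear response coefficient.
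\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

The bulk-interface correspondence (BIC) expresses the transport along the junction of two media through the media themselves. For the electric charge in insulators it is well understood. It has been proved in a spectral gap \cite{KRS,EG}, also for curved interfaces \cite{DZ,MS}, and in a mobility gap, both on the lattice \cite{EGS,AQ} and in the continuum \cite{Ta}. Without any gap, Cornean, Moscolari and Teufel \cite{CMT} showed that the total edge current equals the bulk magnetization. This relates two equilibrium quantities. At positive temperature they deduce a correspondence of transport coefficients only for the pure Landau Hamiltonian.

Less is known for an observable $S$, such as the spin, that does not commute with the Hamiltonian. The bulk spin conductivity of periodic insulators is studied in \cite{MPTa,MPTe,FM} and is not quantized in general. Spin edge currents survive a small violation of spin conservation \cite{SB}. A BIC in this regime was found by Qiu and Zhang \cite{QZ}. For two periodic tight-binding media on rectangular lattices with a common spectral gap, they proved
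\begin{equation}\label{eq_QZ}
\sigma_e^{drift}+\sigma_e^{torque}=\sigma_+-\sigma_- .
\end{equation}
The left side consists of the spin carried by interface modes and the spin produced near the interface. Their argument rests on the vanishing of the bulk torque response over one period, which uses both the periodicity and the gap. They leave open the cases of other lattices, of continuum models and of the orbital angular momentum, as well as the relation of $\sigma_\pm$ to linear response theory. We know of no later extension of \eqref{eq_QZ}.

In this paper we remove both hypotheses. This cannot be done word for word. With disorder the limits defining the terms of \eqref{eq_QZ} may fail to exist, and without a spectral gap the drift and the torque may each be infinite (Proposition \ref{prop_sharp}). We therefore spread out the spatial cutoff, as in \cite{CMT}, and average it in time, as Elgart, Graf and Schenker do for the charge \cite{EGS}. Our results are the following.
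\begin{itemize}
\item[i)] For arbitrary media, on a lattice or in the continuum and at any temperature, the BIC holds with the Kubo conductances on the right side, up to an optimal error (Theorem \ref{thm_main}). This appears to be new even for the electric charge.
\item[ii)] In a spectral gap no time average is needed, and $S$ may grow polynomially (Theorem \ref{thm_gap}). This contains \eqref{eq_QZ} and covers the orbital angular momentum (Corollary \ref{cor_orb}).
\item[iii)] In a mobility gap of ergodic media, \eqref{eq_QZ} holds exactly, with separately finite terms once the bulk background is subtracted (Theorem \ref{thm_erg}).
\end{itemize}

\subsection{Setting and main results}

We treat two kinds of one-particle models together. For each we introduce seminorms $|A|_{x,n}$ that measure an operator near the point $x$. Write $\jp x=(1+|x|^2)^{1/2}$.
\begin{itemize}
\item[(L)] \emph{Lattice models.} The Hilbert space is $\Hs=\ell^2(\mathcal D;\mathbb C^N)$, where $\mathcal D\subset\mathbb R^2$ has a bounded number of points in each unit square. For $x\in\mathcal D$ put $|A|_{x,n}=\sup_y\jp{x-y}^n|A(x,y)|$.
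\item[(C)] \emph{Continuum models.} Here $\Hs=L^2(\mathbb R^2;\mathbb C^N)$, and $p$ is the kinetic momentum in a constant, possibly zero, magnetic field. For a differential operator $A=\sum_{|\alpha|\le m}c_\alpha(x)p^\alpha$ with smooth matrix coefficients put $|A|_{x,n}=\max_{\alpha,\,|\beta|\le n}|\partial^\beta c_\alpha(x)|$.
\end{itemize}

\begin{definition}[short-range operator]
An operator $A$ as above has growth $q\in\mathbb N_0$ if $|A|_{x,n}\le C_n\jp x^q$ for all $x$ and $n$. It is short-range if it has growth $0$. A Hamiltonian is a symmetric short-range operator which, in case (C), equals $p^2$ plus terms of order at most one.
\end{definition}

The subscripts $+,-,e$ refer to the right bulk, the left bulk and the interface model. We omit them in statements that apply to all three.

\begin{assumption}\label{ass}
$H_e,H_\pm$ are Hamiltonians and $S_e,S_\pm$ are symmetric operators of growth $q$. For some $\kappa>0$ and all $n$,
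\begin{equation}\label{eq_match}
|H_e-H_\pm|_{x,n}+|S_e-S_\pm|_{x,n}\le C_n\jp x^{-n}\quad\text{on }\mathcal C_\pm:=\{|x_2|<\pm\kappa x_1\}.
\end{equation}
\end{assumption}

This assumption is in force throughout. The interface is arbitrary outside the two cones, so it may be curved or thick. Media living on different sets of sites are included by taking the union of these sets and leaving unused sites decoupled. The main example is the spin $S=\frac12\sigma_z$, for which $q=0$.

The state is $\rho(H)$, where the \emph{density function} $\rho$ is any real Schwartz function. Since Hamiltonians are bounded below, this includes smoothed step functions and the Fermi--Dirac distribution. A \emph{switch function} is a measurable function of one coordinate with values in $[0,1]$, equal to $0$ near $-\infty$ and to $1$ near $+\infty$. In case (C), switch functions and all other cutoffs are taken smooth. Fix switch functions $\Lambda_1(x_1)$ and $\Lambda_2(x_2)$, and set
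\[
\dot A=i[H,A],\qquad \tau_tA=e^{-itH}Ae^{itH},\qquad
\Av A=\eta\int_0^\infty e^{-\eta t}\tau_tA\,dt\quad(0<\eta\le1).
\]
The current of $S$ across the horizontal axis is
\[
J=\tfrac i2\{[H,\Lambda_2],S\},\qquad \{A,B\}=AB+BA .
\]

\begin{definition}[Bulk conductance]\label{def_bulk}
For a switch function $\Lambda(x_1)$,
\[
\sigma_\pm(\Lambda,\eta)=\Tr\big(J_\pm L^\pm_\eta[\Lambda]\big),\qquad
L_\eta[f]=\int_0^\infty e^{-\eta t}\,\tau_t\big(i[\rho(H),f]\big)\,dt .
\]
\end{definition}

This is the usual Kubo formula \cite{AG,BGKS}. Indeed, $L_\eta[f]$ is the first-order change of the state at time $0$ when the potential $e^{\eta t}f$ is switched on from $t=-\infty$.

\begin{definition}[Interface conductances]\label{def_int}
Let $\chi(x_1)$ be bounded and compactly supported. With all operators formed from $H_e$ and $S_e$, put
\begin{align*}
\sigma_e^{drift}(\chi,\eta)&=\tfrac12\Tr\big(J\,\Av\{\rho'(H),\chi\}\big),\\
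\sigma_e^{torque}(\chi)&=\Tr(\chi\Sigma),\\
\sigma_e^{contact}(\chi)&=-\tfrac i2\Tr\big(\chi\{[\rho(H),\Lambda_2],S\}\big),
\end{align*}
where $G=(H-z)^{-1}$, $\tilde\rho$ is an almost-analytic extension of $\rho$, and
\[
\Sigma=\frac i{2\pi}\int_{\mathbb C}\partial_{\bar z}\tilde\rho\,\Big(G[H,\Lambda_2]G[H,S]G-G[H,S]G[H,\Lambda_2]G\Big)dm(z).
\]
The sum of the three quantities is the interface conductance $\sigma_e(\chi,\eta)$.
\end{definition}

The drift term is the time-averaged current of the states at the Fermi level that start in the window $\chi$. The operator $\Sigma$ is the potential-torque correlation of \cite{QZ}. The contact term is absent for the spin:

\begin{proposition}\label{prop_def}
The operators whose traces appear in Definitions \ref{def_bulk} and \ref{def_int} are trace-class. If $S_e$ is the multiplication by a matrix-valued function, then $\sigma_e^{contact}=0$.
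\end{proposition}

We use a window whose two edges are spread over a length $R$:
\begin{equation}\label{eq_ramp}
\Lambda_R^\pm(x_1)=\frac1R\int_R^{2R}\Lambda_1(x_1\mp b)\,db,\qquad \chi_R=\Lambda_R^--\Lambda_R^+ .
\end{equation}
We always take $R\ge1$ so large that $\Lambda_1$ is locally constant outside $[-R/2,R/2]$. Our main result is the following.

\begin{theorem}\label{thm_main}
Let $q=0$ and let $\rho$ be any density function. There are constants $C,C_n$ such that for all $n\in\mathbb N$, $0<\eta\le1$ and $R\ge1/\eta$,
\begin{equation}\label{eq_main}
\Big|\sigma_e(\chi_R,\eta)-\big(\sigma_+(\Lambda_R^+,\eta)-\sigma_-(\Lambda_R^-,\eta)\big)\Big|\le C\eta+\frac{C_n}{\eta\,(\eta R)^n}.
\end{equation}
In particular, for each $\delta>0$ the left side is $O(\eta)$ uniformly in $R\ge\eta^{-1-\delta}$.
\end{theorem}

Thus, in this range, the interface conductance converges as $\eta\to0$ exactly when the difference of the Kubo conductances does, and the limits agree. For $S=1$ only the drift term remains. The theorem then equates a time-averaged edge conductance of the type introduced in \cite{EGS} with the jump of the Kubo Hall conductance, with no localization hypothesis.

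We briefly describe the proof. Let
\[
D[V]=\partial_\epsilon\rho(H+\epsilon V)\big|_{\epsilon=0},\qquad M[V]=\tfrac12\{\rho'(H),V\}.
\]
We first show that the torque and contact terms add up to $-\Tr(JD[\chi])$. A reciprocity of this kind underlies the St\v reda formula for conserved quantities \cite{St,KS}. Next, between energies $E$ and $E'$ the maps $D$ and $M$ multiply matrix elements by
\[
\frac{\rho(E)-\rho(E')}{E-E'}\qquad\text{and}\qquad\frac{\rho'(E)+\rho'(E')}2 .
\]
These differ by $O((E-E')^2)$. So $D[\chi]-M[\chi]$ contains two commutators with $H$. One confines it to the edges of the window, and the other makes its time average of order $\eta$. Neither effect depends on the nature of the spectrum.

In a spectral gap the time average can be removed.

\begin{theorem}\label{thm_gap}
Let $q$ be arbitrary, and suppose that $\rho^{(j)}=0$ on $\operatorname{Spec}H_\pm$ for all $j\ge1$. Let $\Lambda^\pm$ be either the ramps $\Lambda_R^\pm$ or the steps $\Lambda_1(\cdot\mp R)$, and let $\chi=\Lambda^--\Lambda^+$.
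\begin{itemize}
\item[i)] For every switch function $\Lambda(x_1)$, the trace $\sigma_\pm(\Lambda):=\Tr(J_\pm D_\pm[\Lambda])$ exists, and $\sigma_\pm(\Lambda,\eta)=\sigma_\pm(\Lambda)+O(\eta)$.
\item[ii)] $J_e\rho'(H_e)$ is trace-class. For each $\eta$, $\sigma_e^{drift}(\chi,\eta)\to\sigma_e^{drift}:=\Tr(J_e\rho'(H_e))$ as $R\to\infty$.
\item[iii)] For all $n$,
\begin{equation}\label{eq_gap}
\sigma_e^{drift}+\sigma_e^{torque}(\chi)+\sigma_e^{contact}(\chi)=\sigma_+(\Lambda^+)-\sigma_-(\Lambda^-)+O(R^{-n}).
\end{equation}
\end{itemize}
\end{theorem}

To recover \eqref{eq_QZ}, take periodic media, let $\Lambda_1$ be the Heaviside function, and let $R$ run through the multiples of a common period. Then $\sigma_e^{torque}(\chi)$ is a partial sum of the principal-value trace of \cite{QZ}, and $\sigma_\pm(\Lambda^\pm)=\sigma_\pm(\Lambda_1)$. Applying \eqref{eq_gap} also to $H_e=H_-=H_+$ with $(S_-,S_e,S_+)=(0,\Lambda_1S,S)$ shows that $\sigma_+(\Lambda_1)$ is the bulk conductance of \cite{QZ}, and likewise for $\sigma_-$.\footnote{Our prefactors differ from those printed in \cite{QZ}. We use the normalization \eqref{eq_HS} of the Helffer--Sj\"ostrand formula, and the anticommutator in the drift term must carry the factor $i/2$ instead of $-i$.}

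\begin{corollary}[Orbital angular momentum]\label{cor_orb}
In Theorem \ref{thm_gap}, let $S=X_1\dot X_2-X_2\dot X_1$, where $X_j$ are the position operators, and let $H_\pm$ have period $a$ in $x_1$. Let $\nu_\pm$ be the value of $\sigma_\pm(\Lambda_1)$ when $S$ is replaced by $\dot X_2$. For the steps with $R\in a\mathbb N$, the left side of \eqref{eq_gap} equals
\[
\sigma_+(\Lambda_1)-\sigma_-(\Lambda_1)+R(\nu_++\nu_-)+O(R^{-n}).
\]
Hence it converges if and only if $\nu_++\nu_-=0$. This is the case when $H_\pm$ are symmetric under the reflection $x_1\mapsto-x_1$ and $\Lambda_1(-x_1)=1-\Lambda_1(x_1)$.
\end{corollary}

This confirms the role of reflection symmetry suggested in \cite[Section 1.3]{QZ}. We turn to homogeneous disordered media, for which the limit $R\to\infty$ exists.

\begin{assumption}\label{ass_erg}
Each bulk is a realization of a measurable family $(H_\omega,S_\omega)$ that is short-range uniformly in $\omega$ and satisfies $U_\gamma H_\omega U_\gamma^*=H_{T_\gamma\omega}$ and $U_\gamma S_\omega U_\gamma^*=S_{T_\gamma\omega}$. Here $\gamma$ runs over a lattice $\Gamma=\mathbb Z(a,0)+\mathbb Z(a',h)$ with $a,h>0$, the $U_\gamma$ are (magnetic) translations, $T$ is a probability-preserving action of $\Gamma$, and $T_{(a,0)}$ is ergodic. These data may differ for the two bulks.
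\end{assumption}

Periodic media and media with independent, identically distributed disorder are examples. Let $\mathcal F$ be a unit cell of $\Gamma$ and let $\cT(A)=|\mathcal F|^{-1}\mathbb E\Tr(\one_{\mathcal F}A\one_{\mathcal F})$ be the trace per unit area. The \emph{Kubo conductivity} is
\begin{equation}\label{eq_kubo}
\bar\sigma(\eta)=\cT\big(\mathcal J L_\eta[X_1]\big),\qquad \mathcal J=\tfrac i2\{[H,\tilde X_2],S\},
\end{equation}
where $\tilde X_2=h\sum_{m\in\mathbb Z}\big(\Lambda_2(x_2+mh)-\Lambda_2(mh)\big)$. The difference $\tilde X_2-X_2$ is periodic. It vanishes if $\mathcal D=\Gamma$, or if $\Lambda_2$ is the average of the translates of a switch function over $[0,h]$. In these cases $\mathcal J$ is the conventional spin current.

Without a spectral gap the bulks carry an equilibrium current of $S$. Its contribution to the window is
\[
\beta(R)=\Tr\big(J_+M_+[\Lambda_1\chi_R]\big)+\Tr\big(J_-M_-[(1-\Lambda_1)\chi_R]\big).
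\]

\begin{theorem}\label{thm_erg}
Let $q=0$ and let Assumption \ref{ass_erg} hold. For almost all realizations of the bulks, and for every interface joining them, the following is true.
\begin{itemize}
\item[i)] For every $\eta$, $\sigma_\pm(\Lambda_R^\pm,\eta)\to\bar\sigma_\pm(\eta)$ as $R\to\infty$. Also $\sigma_e(\chi_R,\eta)$ tends to a nonrandom limit $\bar\sigma_e(\eta)$ that does not depend on the interface, and
\[
|\bar\sigma_e(\eta)-\bar\sigma_+(\eta)+\bar\sigma_-(\eta)|\le C\eta .
\]
\item[ii)] Suppose further that $\rho\in C_c^\infty(\mathbb R)$ and that both bulks satisfy
\begin{equation}\label{eq_loc}
\sup_{0<\eta\le1}\ \eta\int_0^\infty e^{-\eta t}\,\mathbb E\big\|X_1e^{-itH}\rho'(H)\one_{\mathcal F}\big\|_{HS}^2\,dt<\infty .
\end{equation}
Then the limits $\bar\sigma_\pm=\lim_{\eta\to0}\bar\sigma_\pm(\eta)$ and
\begin{align*}
\hat\sigma_e^{drift}&=\lim_{\eta\to0}\lim_{R\to\infty}\big(\sigma_e^{drift}(\chi_R,\eta)-\beta(R)\big),\\
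\hat\sigma_e^{torque}&=\lim_{R\to\infty}\big(\sigma_e^{torque}(\chi_R)+\sigma_e^{contact}(\chi_R)+\beta(R)\big)
\end{align*}
exist, and
\begin{equation}\label{eq_mob}
\hat\sigma_e^{drift}+\hat\sigma_e^{torque}=\lim_{\eta\to0}\bar\sigma_e(\eta)=\bar\sigma_+-\bar\sigma_- .
\end{equation}
\end{itemize}
\end{theorem}

Condition \eqref{eq_loc} asks for a finite localization length in the spirit of \cite{BES}, and only in the direction normal to the interface. It is implied by dynamical localization on the support of $\rho'$, as established in \cite{AG,GK} for the models studied there. In a spectral gap it holds trivially, and $\beta=0$.

The last two theorems also identify the bulk conductance of \cite{QZ}. In that setting $\mathcal D=\Gamma$, so $\sigma_\pm(\Lambda_1(\cdot-b),\eta)$ is independent of $b$ for the Heaviside function. It follows that $\sigma_\pm(\Lambda_1)=\cT(\mathcal JY)$, where $Y=\lim_{\eta\to0}L_\eta[X_1]$. The operator $Y$ is off-diagonal with respect to $P=\rho(H)$ and solves $[H,Y]=[P,X_1]$. Up to the sign convention for the field, the conductance of \cite{QZ} is therefore the conventional spin conductivity of \cite{MPTe}, with the current along $x_2$ and the field along $x_1$.

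Finally, the regularizations and the error terms above cannot be dispensed with.

\begin{proposition}\label{prop_sharp}
Each of the following occurs for a lattice model satisfying Assumption \ref{ass_erg}. In (a)--(c) the model is time-reversal symmetric, $S=\frac12\sigma_z$, and \eqref{eq_loc} holds.
\begin{itemize}
\item[(a)] There is a spectral gap, but for the steps with $R\in\mathbb N$ neither $\sigma_\pm(\Lambda^\pm)$ nor $\sigma_e^{torque}(\chi)$ converges, almost surely.
\item[(b)] $\sigma_e^{drift}(\chi_R,\eta)$ and $\sigma_e^{torque}(\chi_R)$ diverge linearly in $R$.
\item[(c)] Identity \eqref{eq_mob} is false if $\Av$ is omitted from the drift term.
\item[(d)] $|\bar\sigma_e(\eta)-\bar\sigma_+(\eta)+\bar\sigma_-(\eta)|\ge c\eta$ for some $c>0$ and all small $\eta$.
\item[(e)] For some $c>0$ the left side of \eqref{eq_main} is at least $c/\eta$ whenever $R\le c/\eta$. Moreover, $\bar\sigma_e(\eta)$ diverges as $\eta\to0$.
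\item[(f)] There is a spectral gap, and $\sigma_e^{contact}(\chi_R)$ diverges linearly in $R$.
\end{itemize}
\end{proposition}

\subsection{Further discussions}

Theorem \ref{thm_erg}(i) reduces the convergence of the interface conductance as $\eta\to0$ to a question about the bulks. Part (ii) answers it under localization, and Proposition \ref{prop_sharp}(e) shows that a ballistic metal can give divergence. We do not prove convergence for diffusive metals. We also do not treat interactions, hard walls in the continuum, or observables of growth $q\ge1$ outside a spectral gap.

\subsection{Notations}

\begin{itemize}
\item[i)] Spaces: for $s\in\mathbb Z$, let $\Hs^s=\Hs$ in case (L). In case (C), let $\Hs^s$ be the Sobolev space with norm $\|u\|_s=\|(1+p^2)^su\|$. The trace norm on $\Hs$ is $\|\cdot\|_{\mathrm{tr}}$.
\item[ii)] Size of operators: $A=\cO(\lambda)$ means that $\|A\|_{\Hs^{s+m}\to\Hs^s}\le C_s\lambda$ for some fixed $m$, the order, and all $s$. We write $A=\cO_\infty(\lambda)$ if this holds for every $m\in\mathbb Z$. In case (L) both simply mean $\|A\|\le C\lambda$.
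\item[iii)] Partition of unity: $\varphi_k=\varphi(\cdot-k)$ for $k\in\mathbb Z^2$, with $\varphi\in C_c^\infty$ and $\sum_k\varphi_k=1$. The $\tilde\varphi_k$ are the translates of a function in $C_c^\infty$ equal to $1$ on $\operatorname{supp}\varphi$.
\item[iv)] Constants depend on $\rho$, the switch functions, the displayed indices and the bounds in the hypotheses. They never depend on $R,\eta,t,d,k,l$.
\end{itemize}

\section{Preliminaries}

We use the following standard facts, which are immediate in case (L). Short-range operators are $\cO(1)$. By elliptic regularity, $\|(H-i)^su\|$ is an equivalent norm on $\Hs^s$. Hence $e^{-itH}$ is bounded on each $\Hs^s$ uniformly in $t$, and $G(z):\Hs^s\to\Hs^{s+1}$ has norm at most $C_s\jp z/|\operatorname{Im}z|$. The map $\tilde\varphi_k:\Hs^{s+2}\to\Hs^s$ is trace-class, uniformly in $k$. Writing $B\varphi_kA=(B\tilde\varphi_k)\tilde\varphi_k(\varphi_kA)$, we get
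\begin{equation}\label{eq_block}
B\tilde\varphi_k=\cO(\mu),\quad\varphi_kA=\cO_\infty(\lambda)\quad\Longrightarrow\quad\|B\varphi_kA\|_{\mathrm{tr}}\le C\mu\lambda .
\end{equation}
Finally, the inequality $\|u\|_s^2\le\|u\|_{s-j}\|u\|_{s+j}$ gives
\begin{equation}\label{eq_interp}
A=\cO(\lambda^2),\quad A=\cO_\infty(1)\quad\Longrightarrow\quad A=\cO_\infty(\lambda).
\end{equation}

\subsection{Almost-analytic extension and locality}

A Schwartz function $\rho$ has a smooth, rapidly decreasing extension $\tilde\rho$, supported in $|\operatorname{Im}z|\le1$, with $|\partial_{\bar z}\tilde\rho|\le C_n|\operatorname{Im}z|^n\jp z^{-n}$ for all $n$. With $m$ the Lebesgue measure, the Helffer--Sj\"ostrand formula (see \cite{Zw}) reads
\begin{equation}\label{eq_HS}
\frac1\pi\int_{\mathbb C}\partial_{\bar z}\tilde\rho\;G(z)^{j+1}dm(z)=\frac{(-1)^j}{j!}\rho^{(j)}(H),\qquad j\ge0 .
\end{equation}
For integers $r,r'\ge0$ define
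\[
\Phi_{r,r'}[V]=\frac1\pi\int_{\mathbb C}\partial_{\bar z}\tilde\rho\;G^rVG^{r'}dm(z).
\]
The letter $\Phi$ stands for any fixed linear combination of these maps. We need in particular
\[
D=-\Phi_{1,1},\qquad M=-\tfrac12(\Phi_{2,0}+\Phi_{0,2}),\qquad Z:=-\tfrac12\Phi_{2,2}.
\]
The first formula serves as the definition of $D[V]$ for unbounded $V$. Note that $i[H,\Phi[V]]=\Phi[\dot V]$.

\begin{lemma}\label{lem_smooth}
If $V$ is short-range, then $\tau_t\Phi[V]=\cO_\infty(1)$.
\end{lemma}

\begin{proof}
It suffices to take $t=0$. For any $j\ge1$ the resolvent identity gives
\begin{equation}\label{eq_split}
G=G_0+G_1,\qquad G_0=\sum_{l=0}^{j-1}(z-i)^lG(i)^{l+1},\quad G_1=(z-i)^jG(i)^jG(z).
\end{equation}
Insert this into $G^rVG^{r'}$. The term without $G_1$ is a polynomial in $z$, so its integral against $\partial_{\bar z}\tilde\rho$ vanishes. If $V$ has order $m$, every other term maps $\Hs^s$ to $\Hs^{s+j-m}$ with norm polynomially bounded in $\jp z/|\operatorname{Im}z|$. Since $j$ is arbitrary, the lemma follows.
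\end{proof}

Two short-range operators $A,A'$ are said to \emph{agree on the disc} $B(k,d)$ if $|A-A'|_{x,n}\le C_nd^{-n}$ for all $n$ and all $x\in B(k,d)$.

\begin{lemma}\label{lem_local}
Suppose that the Hamiltonians $H,H'$ agree on $B(k,d)$, and so do the short-range operators $V,V'$. Let $\tau'_t$ and $\Phi'$ be formed from $H'$. Then for all $n$,
\[
\varphi_k\big(\tau_t\Phi[V]-\tau'_t\Phi'[V']\big)=\cO_\infty(\varepsilon^n),\qquad\varepsilon=\jp t/d .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem_smooth} we may assume that $\varepsilon$ is small, so that $d$ is large. By that lemma and \eqref{eq_interp}, it is enough to prove the bound $\cO(\varepsilon^n)$ for all $n$. Below, a \emph{cutoff} is a function $\theta(x)=\vartheta((x-k)/d)$ with a fixed $\vartheta\in C_c^\infty(B(0,1))$, and $\theta\prec\theta'$ means that $\theta'=1$ near $\operatorname{supp}\theta$. Constants may grow polynomially in $\jp z/|\operatorname{Im}z|$, which is harmless in the integral over $z$.

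\emph{Step 1.} If $V$ is short-range, then so is $d^n\ad_\theta^nV$, uniformly in $d$. This follows from $|\theta(x)-\theta(y)|\le C|x-y|/d$ in case (L), and from the Leibniz rule in case (C). We iterate the identities
\[
[\theta,G]=-G[\theta,H]G,\qquad[\theta,e^{-isH}]=-i\int_0^se^{-iuH}[\theta,H]e^{-i(s-u)H}du .
\]
This gives $\ad_\theta^nA=\cO(\varepsilon^n)$ whenever $A$ is short-range, a resolvent, or a propagator $e^{-isH}$ with $|s|\le|t|$. Given $\theta\prec\theta'$, choose $\theta\prec\theta''\prec\theta'$. For such $A$,
\begin{equation}\label{eq_pseudo}
\theta A(1-\theta')=\theta(\ad_{\theta''}^nA)(1-\theta')=\cO(\varepsilon^n).
\end{equation}

\emph{Step 2.} Write $A\sim A'$ if $\theta(A-A')=\cO(\varepsilon^n)$ for all cutoffs $\theta$ and all $n$. By hypothesis $V\sim V'$ and $H\sim H'$. The identity $G-G'=G(H'-H)G'$ and \eqref{eq_pseudo} give $G\sim G'$. For the propagators we use
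\[
e^{-itH}\theta'-\theta'e^{-itH'}=-i\int_0^te^{-isH}\big([H,\theta']+\theta'(H-H')\big)e^{-i(t-s)H'}ds .
\]
Here $\theta'(H-H')=\cO(d^{-n-1})$, and by \eqref{eq_pseudo}
\[
\theta e^{-isH}[H,\theta']=\theta e^{-isH}(1-\theta'')[H,\theta']-\theta e^{-isH}\theta''H(1-\theta')=\cO(\varepsilon^n/d).
\]
Since $|t|\le d$, one more use of \eqref{eq_pseudo} yields $e^{-itH}\sim e^{-itH'}$. The same holds for $-t$.

\emph{Step 3.} Suppose that $A\sim A'$ and $B\sim B'$, that all four are $\cO(1)$, and that $A'$ satisfies \eqref{eq_pseudo}. Then $AB\sim A'B'$, because
\[
\theta(AB-A'B')=\theta(A-A')B+\theta A'\theta'(B-B')+\theta A'(1-\theta')(B-B').
\]
By induction on the number of factors, $\tau_t(G^rVG^{r'})\sim\tau'_t(G'^rV'G'^{r'})$. We integrate over $z$ and choose $\theta=1$ on $\operatorname{supp}\varphi_k$.
\end{proof}

By \eqref{eq_pseudo}, the resolvents preserve the space of rapidly decreasing vectors. Identities involving operators of growth $q>0$ are understood on this space.

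\subsection{Some trace-class estimates}

Since $\Lambda_2$ is locally constant away from the horizontal axis, $|J|_{x,n}\le C_n\jp{x_1}^q\jp{x_2}^{-n}$. Together with \eqref{eq_match} this gives, for all $n$,
\begin{equation}\label{eq_J}
\begin{gathered}
J\tilde\varphi_k=\cO(\jp{k_1}^q\jp{k_2}^{-n}),\\
(J_e-J_\pm)\tilde\varphi_k=\cO(\jp k^{-n})\quad\text{if }|k_2|\le\pm\kappa k_1/2 .
\end{gathered}
\end{equation}
We say that $V$ is \emph{concentrated on} $K\subset\mathbb R$ if $|V|_{x,n}\le C_n\jp{\operatorname{dist}(x_1,K)}^{-n}$ for all $n$.

\begin{proposition}\label{prop_trace}
Let $R\ge1$ and $n\ge q+2$.
\begin{itemize}
\item[(a)] If $V$ is concentrated on $[-3R,3R]$, then
\[
\|J\tau_t\Phi[V]\|_{\mathrm{tr}}\le CR^{q+1}\big(1+\jp t/R\big)^{q+2}.
\]
\item[(b)] If $V_e$ and $V_\pm$ are concentrated on $\pm[R/2,\infty)$, and $|V_e-V_\pm|_{x,j}\le C_j\jp x^{-j}$ on $\mathcal C_\pm$ for all $j$, then
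\[
\big\|J_e\tau^e_t\Phi_e[V_e]-J_\pm\tau^\pm_t\Phi_\pm[V_\pm]\big\|_{\mathrm{tr}}\le C_nR^{q+1}\big(\jp t/R\big)^n .
\]
\end{itemize}
\end{proposition}

\begin{proof}
We insert $1=\sum_k\varphi_k$ to the right of $J$ and estimate each term by \eqref{eq_block} and \eqref{eq_J}.

(a) For $|k_1|\le6R$, Lemma \ref{lem_smooth} bounds the $k$-th term by $C\jp{k_1}^q\jp{k_2}^{-2}$. For $|k_1|>6R$, the operator $V$ agrees with $0$ on $B(k,|k_1|/4)$. Lemma \ref{lem_local} then supplies the additional factor $(\jp t/|k_1|)^{q+2}$. Summation over $k$ gives the claim.

(b) We take the sign $+$. Let $d_k=c(R+|k_1|)$ with $c>0$ small in terms of $\kappa$. There are three cases.
\begin{itemize}
\item If $k_1\le R/4$, both $V_e$ and $V_+$ agree with $0$ on $B(k,d_k)$. We apply Lemma \ref{lem_local} to each.
\item If $k_1>R/4$ and $|k_2|>\kappa k_1/2$, then $J_e\tilde\varphi_k$ and $J_+\tilde\varphi_k$ are $\cO(\jp{k_2}^{-2}d_k^{-n})$. We apply Lemma \ref{lem_smooth}.
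\item Otherwise $B(k,d_k)\subset\mathcal C_+\cap\{|x|\ge d_k\}$, so $H_e,V_e$ agree with $H_+,V_+$ on this disc. We apply Lemma \ref{lem_local} and the second line of \eqref{eq_J}.
\end{itemize}
In each case the $k$-th term of the difference has trace norm at most $C\jp{k_1}^q\jp{k_2}^{-2}(\jp t/d_k)^n$. These bounds sum to the stated one.
\end{proof}

The hypotheses of (b) hold uniformly in $R$ in two situations used below. The first is $V_e=V_\pm=f(x_1)$, where $f$ is supported in $\pm[R/2,\infty)$ and is uniformly bounded, with all its derivatives in case (C). The second is $V=R\dot\Lambda_R^\pm$, formed with $H_e$ and $H_\pm$ respectively. Indeed, $R\Lambda_R^+$ has the derivative $\Lambda_1(x_1-R)-\Lambda_1(x_1-2R)$, which is bounded in the same sense and supported in $[R/2,3R]$, and similarly for $R\Lambda_R^-$. Part (a) also applies to $R\dot\Lambda_R^\pm$.

\section{Torque as a static response: proof of Proposition \ref{prop_def}}

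From $[G,f]=-G[H,f]G$, and from an integration by parts in $t$, we obtain
\begin{equation}\label{eq_av}
i[\rho(H),f]=D[\dot f],\qquad\Av\dot A=\eta(1-\Av)A .
\end{equation}
Consequently,
\begin{equation}\label{eq_L}
L_\eta[f]=\eta^{-1}\Av D[\dot f]=(1-\Av)D[f],
\end{equation}
where the last expression is used for bounded $f$ only. Proposition \ref{prop_trace}(a) now shows that $JL_\eta[\Lambda]$, $J\Av M[\chi]$ and $JD[\chi]$ are trace-class. The rest of Proposition \ref{prop_def} is contained in the next statement.

\begin{proposition}\label{prop_recip}
The operators $\chi\Sigma$ and $\chi\{[\rho(H),\Lambda_2],S\}$ are trace-class, and
\begin{equation}\label{eq_recip}
\sigma_e^{torque}(\chi)+\sigma_e^{contact}(\chi)=-\Tr\big(J_eD_e[\chi]\big).
\end{equation}
If $S_e$ is a multiplication operator, then $\sigma_e^{contact}(\chi)=0$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Substituting $G[H,S]G=SG-GS$ gives
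\[
G[H,\Lambda_2]G[H,S]G-G[H,S]G[H,\Lambda_2]G=G\{[H,\Lambda_2],S\}G+\{[G,\Lambda_2],S\}.
\]
After integration over $z$ this becomes
\begin{equation}\label{eq_Sigma}
\Sigma=-D[J]+\tfrac i2\{[\rho(H),\Lambda_2],S\}.
\end{equation}

\emph{Step 2.} Apply Lemma \ref{lem_local} with $t=0$, $V'=0$ and $d=|k-l|/2$ to $\Phi_{1,0}[\varphi_l]=\rho(H)\varphi_l$. It gives $\varphi_k\rho(H)\varphi_l=\cO_\infty(\jp{k-l}^{-n})$. The block $\varphi_k[\rho(H),\Lambda_2]\varphi_l$ vanishes unless $|k_2|\le|k-l|+C$. Also $\varphi_kS\varphi_l=\cO(\jp k^q\jp{k-l}^{-n})$. All of this holds equally with $\tilde\varphi$ in place of $\varphi$. Therefore
\[
\varphi_k\{[\rho(H),\Lambda_2],S\}\varphi_l=\cO_\infty\big(\jp{k_1}^q\jp{k_2}^{-n}\jp{k-l}^{-n}\big).
\]
After multiplication by $\chi$ only finitely many values of $k_1$ occur, so the blocks are summable in trace norm. If $S$ is a multiplication operator, each block is the commutator of $\Lambda_2$ with a trace-class operator, and has trace zero.

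\emph{Step 3.} In the same way, Lemma \ref{lem_local} gives
\[
\varphi_kD[J\varphi_l]=\cO_\infty\big(\jp{l_1}^q\jp{l_2}^{-2}\jp{k-l}^{-n}\big),\qquad\varphi_lD[\chi\varphi_k]=\cO_\infty\big(\jp{k-l}^{-n}\big).
\]
Hence the series
\[
\chi D[J]=\sum_{k,l}\chi\varphi_kD[J\varphi_l],\qquad JD[\chi]=\sum_{k,l}J\varphi_lD[\chi\varphi_k]
\]
converge in trace norm. By \eqref{eq_Sigma}, it remains to prove $\Tr(AD[B])=\Tr(BD[A])$ for $A=\chi\varphi_k$ and $B=J\varphi_l$.

Use \eqref{eq_split} and drop the polynomial term. The two sides are then the integrals against $-\pi^{-1}\partial_{\bar z}\tilde\rho$ of $\sum\Tr(AG_uBG_v)$ and $\sum\Tr(BG_vAG_u)$, where the sums run over $(u,v)\ne(0,0)$. Both factors $AG_u$ and $BG_v$ have order at most some $m\ge0$ independent of $j$. For large $j$, a factor containing $G_1$ is trace-class from $\Hs^{-m}$ to $\Hs^m$. So the two factors commute under the trace.
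\end{proof}

\section{Bulk-interface correspondence: proof of Theorem \ref{thm_main}}

\begin{proof}[Proof of Theorem \ref{thm_main}]
\emph{Step 1.} We move the interface conductance to the edges of the window. For short-range $V$,
\[
G^2V-2GVG+VG^2=[G,[G,V]]=G^2[H,[H,V]]G^2 .
\]
Integration over $z$ gives the key identity
\begin{equation}\label{eq_key}
D[V]-M[V]=Z[\ddot V].
\end{equation}
Define
\[
W_\eta[f]=L_\eta[f]+\eta(1-\Av)Z[\dot f],
\]
which by \eqref{eq_L} depends on $f$ only through $\dot f$. By \eqref{eq_key}, \eqref{eq_av} and \eqref{eq_L},
\[
D[\chi]-\Av M[\chi]=(1-\Av)D[\chi]+\Av Z[\ddot\chi]=W_\eta[\chi].
\]
Since $\sigma_e^{drift}(\chi,\eta)=\Tr(J_e\Av M_e[\chi])$, Proposition \ref{prop_recip} yields the exact formula
\[
\sigma_e(\chi_R,\eta)=-\Tr\big(J_eW^e_\eta[\chi_R]\big)=\Tr\big(J_eW^e_\eta[\Lambda_R^+]\big)-\Tr\big(J_eW^e_\eta[\Lambda_R^-]\big).
\]

\emph{Step 2.} We replace the interface model by the bulks. Apply Proposition \ref{prop_trace}(b) with $q=0$ to $R\dot\Lambda_R^\pm$. For $\Phi=D$ or $Z$ and $n\ge2$, passing from $e$ to $\pm$ changes $\Tr(J\tau_t\Phi[\dot\Lambda_R^\pm])$ by at most $C_n(\jp t/R)^n$. Since $\int_0^\infty e^{-\eta t}\jp t^ndt\le C_n\eta^{-n-1}$, we obtain
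\begin{equation}\label{eq_bulkW}
\sigma_e(\chi_R,\eta)=\Tr\big(J_+W^+_\eta[\Lambda_R^+]\big)-\Tr\big(J_-W^-_\eta[\Lambda_R^-]\big)+O\big(\eta^{-1}(\eta R)^{-n}\big).
\end{equation}

\emph{Step 3.} We remove the term with $Z$. Apply Proposition \ref{prop_trace}(a) to $R\dot\Lambda_R^\pm$. The slope $1/R$ of the ramp compensates its length, and
\[
\big\|J_\pm\tau_tZ_\pm[\dot\Lambda_R^\pm]\big\|_{\mathrm{tr}}\le C\big(1+\jp t/R\big)^2 .
\]
For $\eta R\ge1$ it follows that
\begin{equation}\label{eq_WL}
\big|\Tr\big(J_\pm W^\pm_\eta[\Lambda_R^\pm]\big)-\sigma_\pm(\Lambda_R^\pm,\eta)\big|\le C\eta\big(1+(\eta R)^{-2}\big)\le2C\eta .
\end{equation}
Together, \eqref{eq_bulkW} and \eqref{eq_WL} prove \eqref{eq_main}. For the last assertion take $n\ge2/\delta$.
\end{proof}

\section{Spectral gap: proofs of Theorem \ref{thm_gap} and Corollary \ref{cor_orb}}

\begin{proof}[Proof of Theorem \ref{thm_gap}]
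\emph{Step 1.} We prove (i), with $H=H_\pm$. We have $G^jVG=G^{j+1}V+G^{j+1}[H,V]G$. By \eqref{eq_HS} and the gap hypothesis, this gives $\Phi_{j,1}[V]=\Phi_{j+1,1}[[H,V]]$ for $j\ge1$. The operators $A_j=\Phi_{j,1}[[H,\Lambda]]$ therefore satisfy
\[
D[\Lambda]=-A_2,\qquad A_j=[H,A_{j+1}].
\]
The commutator $[H,\Lambda]$ is concentrated on a bounded interval. By Proposition \ref{prop_trace}(a), each $JA_j$ is trace-class and $u_j:=\|J\Av A_j\|_{\mathrm{tr}}\le C_j\eta^{-q-2}$. By \eqref{eq_av}, $u_j\le\eta(C_j+u_{j+1})$. Iterating $q+3$ times gives $u_2\le C\eta$. Now (i) follows from \eqref{eq_L}.

\emph{Step 2.} Write $1=\chi+\Lambda^++(1-\Lambda^-)$. The last two functions are supported in $[R/2,\infty)$ and $(-\infty,-R/2]$. Since $\rho'(H_e)=\Av M_e[1]$,
\[
J_e\rho'(H_e)-J_e\Av M_e[\chi]=J_e\Av M_e[\Lambda^+]+J_e\Av M_e[1-\Lambda^-].
\]
As $M_\pm=0$, Proposition \ref{prop_trace}(b) bounds the trace norm of the right side by $C_nR^{q+1}(\eta R)^{-n}$. This proves (ii).

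\emph{Step 3.} Since $D_e[1]=\rho'(H_e)$, identity \eqref{eq_recip} shows that the left side of \eqref{eq_gap} equals
\[
\Tr\big(J_eD_e[\Lambda^+]+J_eD_e[1-\Lambda^-]\big).
\]
By Proposition \ref{prop_trace}(b), the two operators differ from $J_+D_+[\Lambda^+]$ and $J_-D_-[1-\Lambda^-]$ by $O(R^{-n})$ in trace norm. Finally, $D_-[1]=0$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_orb}]
The operators $S_e,S_\pm$ are symmetric because $[X_1,\dot X_2]=[X_2,\dot X_1]$. They have growth $1$ and satisfy \eqref{eq_match}. For $b\in a\mathbb Z$, conjugation by the translation by $(b,0)$ fixes $H_\pm$ and $\Lambda_2$. It sends $\Lambda_1(\cdot-b)$ to $\Lambda_1$ and $S_\pm$ to $S_\pm+b\dot X_2$. Hence
\[
\sigma_\pm(\Lambda_1(\cdot-b))=\sigma_\pm(\Lambda_1)+b\nu_\pm .
\]
We insert this into \eqref{eq_gap} with $b=\pm R$. Under the symmetry hypothesis, the reflection fixes $\{[H_\pm,\Lambda_2],\dot X_2\}$ and sends $D_\pm[\Lambda_1]$ to $D_\pm[1-\Lambda_1]=-D_\pm[\Lambda_1]$. So $\nu_\pm=0$.
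\end{proof}

\section{Ergodic media: proof of Theorem \ref{thm_erg}}

\begin{lemma}\label{lem_erg}
Consider a bulk satisfying Assumption \ref{ass_erg}, and let $Q=\Phi$ or $Q=\Av\Phi$. Almost surely, for all $\eta$,
\[
\lim_{R\to\infty}\Tr\big(JQ[\dot\Lambda_R^\pm]\big)=\cT\big(\mathcal JQ[\dot X_1]\big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $F(b,\omega)=\Tr\big(JQ\big[i[H,\Lambda_1(\cdot-b)]\big]\big)$. By covariance, $F(b+a,\omega)=F(b,T_{(a,0)}^{-1}\omega)$. Proposition \ref{prop_trace}(a), applied for $b\in[0,a]$, shows that $F$ is bounded and locally Lipschitz in $\eta$, uniformly in $b$ and $\omega$. So it suffices to treat countably many $\eta$. The trace in the lemma equals $R^{-1}\int_R^{2R}F(\pm b,\omega)\,db$. By Birkhoff's theorem it converges almost surely to
\begin{equation}\label{eq_mean}
\mathbb E\Tr\big(JQ\big[i[H,\bar\Lambda]\big]\big),\qquad\bar\Lambda=\frac1a\int_0^a\Lambda_1(\cdot-b)\,db .
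\end{equation}

\emph{Step 2.} Split the trace over the cells $\mathcal F+\gamma$ and translate each cell back to $\mathcal F$. Then \eqref{eq_mean} becomes
\[
\sum_{m\in\mathbb Z}\sum_{j\in\mathbb Z}\mathbb E\Tr\Big(\one_{\mathcal F}J^{(m)}Q\big[i[H,\bar\Lambda(\cdot+ma'+ja)]\big]\Big),
\]
where $J^{(m)}$ is formed with $\Lambda_2(\cdot+mh)$. We have $\sum_j\bar\Lambda'(\cdot+ja)=1/a$. So the partial sums over $j$ of the commutators are uniformly short-range, and agree with $\dot X_1/a$ on arbitrarily large discs. Moreover, $\one_{\mathcal F}J^{(m)}\tilde\varphi_k$ maps a fixed $\Hs^s$ to $\Hs$ with norm at most $C\jp k^{-3}\jp m^{-2}$. Insert $\sum_k\varphi_k$ to the right of $J^{(m)}$. By Lemma \ref{lem_local} and dominated convergence, the sum over $j$ equals $a^{-1}\mathbb E\Tr(\one_{\mathcal F}J^{(m)}Q[\dot X_1])$. Finally, $\sum_mJ^{(m)}=\mathcal J/h$ and $|\mathcal F|=ah$.
\end{proof}

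We need some standard properties of $\cT$; see \cite[Section 3]{BGKS}. The bounded covariant operators with $\|A\|_\cT^2:=\cT(A^*A)<\infty$ form a two-sided ideal among all bounded covariant operators. On this ideal $\|A^*\|_\cT=\|A\|_\cT$ and $\cT(AB)=\cT(BA)$, and multiplication by a covariant unitary on either side is isometric. On its Hilbert space completion, $\tau_t=e^{-it\mathcal L}$ is a strongly continuous unitary group. The ideal contains every covariant operator that is $\cO_\infty(1)$.

\begin{proof}[Proof of Theorem \ref{thm_erg}]
\emph{Step 1.} Lemma \ref{lem_erg} and \eqref{eq_L} give $\sigma_\pm(\Lambda_R^\pm,\eta)\to\bar\sigma_\pm(\eta)$. The same lemma and \eqref{eq_bulkW} give
\[
\bar\sigma_e(\eta)=\cT\big(\mathcal J_+W^+_\eta[X_1]\big)-\cT\big(\mathcal J_-W^-_\eta[X_1]\big).
\]
The exceptional null sets depend only on the bulks. With \eqref{eq_WL}, this proves (i).

\emph{Step 2.} We show that $\bar\sigma(\eta)$ converges under \eqref{eq_loc}. Put $V=\dot X_1$, $B=V\rho'(H)$ and $B_\eta=\eta^{-1}\Av B=(\eta+i\mathcal L)^{-1}B$. By \eqref{eq_L}, \eqref{eq_key} and two applications of \eqref{eq_av},
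\begin{equation}\label{eq_LX}
L_\eta[X_1]=\tfrac12(B_\eta+B_\eta^*)+Z[\dot V]-\eta(1-\Av)Z[V].
\end{equation}
The last term is $\cO_\infty(\eta)$. Since $\int_0^t\tau_sB\,ds=[X_1,e^{-itH}]\rho'(H)e^{itH}$, an integration by parts gives
\[
\|B_\eta\|_\cT\le\eta\int_0^\infty e^{-\eta t}\big\|[X_1,e^{-itH}]\rho'(H)\big\|_\cT\,dt .
\]
Expand the commutator. One term is controlled by \eqref{eq_loc}, and the other by $\|X_1\rho'(H)\one_{\mathcal F}\|_{HS}\le C$, which follows from Lemma \ref{lem_local}. So $\|B_\eta\|_\cT$ is bounded in $\eta$.

Let $\mu_B$ be the spectral measure of $\mathcal L$ in the vector $B$. We have shown that $\int(\eta^2+\xi^2)^{-1}d\mu_B(\xi)$ is bounded. By monotone convergence, $\mu_B(\{0\})=0$ and $\int\xi^{-2}d\mu_B<\infty$. By dominated convergence, $B_\eta$ converges in $\|\cdot\|_\cT$, and so does $B_\eta^*$.

Choose $g\in C_c^\infty(\mathbb R)$ with $g=1$ on $\operatorname{supp}\rho'$. Then $B_\eta=B_\eta g(H)$, and hence
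\[
\cT\big(\mathcal J(B_\eta+B_\eta^*)\big)=\cT\big(g(H)\mathcal J\,B_\eta\big)+\cT\big(\mathcal Jg(H)\,B_\eta^*\big).
\]
The operators $g(H)\mathcal J$ and $\mathcal Jg(H)$ are $\cO_\infty(1)$, so the right side converges by the Cauchy--Schwarz inequality. By \eqref{eq_LX}, the limits $\bar\sigma_\pm$ exist. Part (i) now gives the second equality in \eqref{eq_mob}.

\emph{Step 3.} We separate the drift from the torque. Let $\beta_e(R)=\Tr(J_eM_e[\chi_R])$. For $R'>R$, the function $\chi_{R'}-\chi_R$ is a sum of two uniformly bounded pieces supported in $\pm[R/2,\infty)$. Proposition \ref{prop_trace}(b), applied to each piece, shows that $\beta_e(R)-\beta(R)$ is Cauchy as $R\to\infty$. Next, \eqref{eq_recip} and \eqref{eq_key} give
\[
\sigma_e^{torque}(\chi_R)+\sigma_e^{contact}(\chi_R)+\beta_e(R)=\Tr\big(J_eZ_e[\ddot\Lambda_R^+]\big)-\Tr\big(J_eZ_e[\ddot\Lambda_R^-]\big).
\]
Here $Z[\ddot f]=-\frac i2(\Phi_{1,2}-\Phi_{2,1})[\dot f]$. So the right side converges by Proposition \ref{prop_trace}(b) and Lemma \ref{lem_erg}. Therefore $\hat\sigma_e^{torque}$ exists. Subtracting it from $\bar\sigma_e(\eta)$ gives the existence of $\hat\sigma_e^{drift}$ and the first equality in \eqref{eq_mob}.
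\end{proof}

\section{Optimality: proof of Proposition \ref{prop_sharp}}

In this section $\Lambda_1$ and $\Lambda_2$ are Heaviside functions. All examples except (e) consist of decoupled triangles. For $k\in\mathbb Z^2$, the $k$-th triangle has the sites
\[
k+(-\tfrac14,-\tfrac14),\qquad k+(-\tfrac14,-\tfrac13),\qquad k+(\tfrac14,\tfrac14),
\]
labelled $1,2,3$. On $\mathbb C^3\otimes\mathbb C^2$ let $\Pi=|3\rangle\langle3|$ and
\[
K=\big(|1\rangle\langle2|+|3\rangle\langle1|+e^{i\theta\sigma_z}|3\rangle\langle2|+\text{h.c.}\big)+v\Pi,\qquad S=\operatorname{diag}(-1,1,1)\otimes\tfrac12\sigma_z .
\]
Conjugation by $i\sigma_y$ at site $1$ turns $S$ into the usual spin $\frac12\sigma_z$, and keeps $K$ time-reversal symmetric. The current $J$ vanishes on the triangles with $k_2\ne0$. On the others it equals
\[
j=\tfrac i2\{[K,\Pi],S\}=-\tfrac12\partial_\theta K .
\]
In each eigenspace of $\sigma_z$, the characteristic polynomial of $K$ is $w(E)-2\cos\theta$, where $w(E)=(E^2-1)(E-v)-2E$. Take $\theta=\pm\pi/2$. Since $w(\mp1)=\pm2$, the roots satisfy $E_0<-1<E_1<1<E_2$. Let $P$ be the rank-two eigenprojection for $E_0$. Then
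\[
\tr(jP)=-\partial_\theta E_0=\pm I(v),\qquad I(v)=\frac2{(E_1-E_0)(E_2-E_0)}>0 .
\]
As $E_0\le v$, we have $I(v)\to0$ for $v\to-\infty$. So $I'(v)\ne0$ for some $v$. At $v=0$ the eigenvalues are $-\sqrt3,0,\sqrt3$, and $I(0)=\frac13$, $P\Pi P=(\partial_vE_0)P=\frac13P$.

\begin{proof}[Proof of Proposition \ref{prop_sharp}]
(a) Fix $v$ with $I'(v)\ne0$. Let $H_e=H_\pm$ consist of triangles with independent angles $\theta_k=\pm\pi/2$, each sign having probability $\frac12$. Take $\rho=1$ near $E_0$ and $\rho=0$ near $E_1,E_2$. For $b\in\mathbb Z$,
\[
\sigma_\pm(\Lambda_1(\cdot-b))=\tr(jD[\Pi])=\partial_v\tr(jP)=I'(v)\sin\theta_{(b,0)} .
\]
These values are independent and not constant. The claim follows from \eqref{eq_gap}.

(b) Let $H_+$ consist of triangles with $\theta=\pi/2$ and $v=0$. Let $H_-=0$, and let $H_e$ keep only the triangles with $k_1\ge0$. Take $\rho'(E_0)\ne0$ and $\rho=0$ near $E_1,E_2$. Condition \eqref{eq_loc} holds because the triangles are decoupled. Since $\sum_{k_1\ge0}\chi_R(k_1)=\frac32R+O(1)$,
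\[
\sigma_e^{drift}(\chi_R,\eta)=\tfrac12\rho'(E_0)R+O(1).
\]
By Theorem \ref{thm_erg}(i), the torque term diverges with the opposite sign.

(c) Keep the model of (b). On each of the $R+O(1)$ triangles inside the right ramp, $\chi_R$ equals a constant minus $\Pi/(2R)$. Omitting $\Av$ therefore changes $\bar\sigma_e(\eta)$ by $-\frac12\tr\big(j(1-\Av)M[\Pi]\big)$. We have $\{j,\Pi\}=j$, and $\Av M[\Pi]\to\rho'(E_0)P\Pi P$ as $\eta\to0$. So the change tends to
\[
-\tfrac12\rho'(E_0)\big(\tfrac12-\tfrac13\big)I(0)=-\tfrac1{36}\rho'(E_0)\ne0 .
\]

(d) Keep these Hamiltonians, but take $S=1$ and $\rho$ as in (a). Then $\rho'(H_e)=0$, so $\sigma_e=0$. On a triangle, $L=L_\eta[\Pi]$ satisfies $\eta L+i[K,L]=i[P,\Pi]$. Hence
\[
\bar\sigma_+(\eta)=\tfrac12\tr\big(i[K,\Pi]L\big)=\tfrac12\eta\tr(\Pi L),\qquad\bar\sigma_-(\eta)=0 .
\]
As $\eta\to0$, $\tr(\Pi L)\to\tr(\Pi D[\Pi])$. In an eigenbasis of $K$ one sees that $\tr(AD[A])<0$ for every self-adjoint $A$ with $[P,A]\ne0$. This applies to $A=\Pi$.

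(e) On $\ell^2(\mathbb Z^2)$ let $S=1$, $H_-=0$ and $H_+=U+U^*$, where $U$ is the shift by $(1,1)$. Let $H_e$ be the restriction of $H_+$ to $x_1\ge0$, extended by zero, and let $\rho$ be a Fermi--Dirac distribution. In the right bulk, $\dot X_1=\dot X_2=:V$ commutes with $H_+$, and the function $F$ in the proof of Lemma \ref{lem_erg} is constant. Therefore
\[
\sigma_+(\Lambda_R^+,\eta)=\bar\sigma_+(\eta)=\eta^{-1}\cT\big(V^2\rho'(H_+)\big),
\]
and the trace on the right is negative. On the other hand, $H_e$ commutes with vertical translations. A Fourier transform in $x_2$ gives
\[
\sigma_e(\chi_R,\eta)=\frac1{2\pi}\int_0^{2\pi}\Tr_{\ell^2(\mathbb Z)}\Big(\dot X_2(\xi)\,\big(\Av M_e[\chi_R]\big)(\xi)\Big)d\xi .
\]
This is bounded by $C\|\chi_R\|_{\ell^1(\mathbb Z)}\le C'R$, uniformly in $\eta$, which proves the first claim. The second follows from Theorem \ref{thm_erg}(i).

(f) Let $H_e=H_\pm$ be the right bulk of (b), take $\rho$ as in (a), and let $S=i[K,\Pi]$ on each triangle. There $i[P,\Pi]=D[S]$ and $[P,S]\ne0$. Hence $\sigma_e^{contact}(\chi_R)=-3R\tr(SD[S])+O(1)$, and $\tr(SD[S])<0$ as in (d).
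\end{proof}

\end{document}
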